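\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\allowdisplaybreaks
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Uniform oscillation of waves on rectangles and flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we prove that for every nonempty open subset $\omega$ of a rectangle there is a time $T$ such that each nonzero solution of the Dirichlet wave equation takes both signs in $\omega$ during every time interval of length $T$. This answers a question of Haraux from 1985. The result holds in all dimensions, and for waves of mean zero on all flat tori. We obtain it from an observability inequality without remainder, which is proved by lifting high frequency waves to quasi-periodic motions and pulling wave packets back to their return times. We further prove that analytic data, with an arbitrarily small radius of analyticity, can be driven to rest by nonnegative controls supported in $\omega$.
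\end{abstract}

\section{Introduction}
A free vibration of a membrane $\Omega\subset\R^d$ with fixed edge is a solution of
\begin{equation}\label{wave}
u_{tt}-\Delta u=0\ \text{ in }\R\times\Omega,\qquad u=0\ \text{ on }\R\times\partial\Omega .
\end{equation}
If $\Omega$ is bounded, $u$ is an almost periodic function of time with mean value zero. So no part of a vibrating membrane can stay above its rest position for ever. This argument gives a waiting time which depends on the solution. We call $T$ an \emph{oscillation time} of an open set $\omega\subset\Omega$ if every nonzero real solution takes both signs in $(t_0,t_0+T)\times\omega$, for every $t_0\in\R$.

For a string of length $l$, every solution has period $2l$ and the existence of an oscillation time is immediate. Cazenave and Haraux extended this to semilinear strings \cite{CH}. For membranes the frequencies have no gap, and the picture changes. Haraux and Komornik \cite{HK} showed that at certain points of a rectangle there is no oscillation length common to all solutions. Haraux then asked what happens when the point is replaced by an open set. His test case, dated 1985, is Problem 2.1 of \cite{H15}:
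\begin{quote}
\emph{Let $\Omega=(0,2l)^2$. Is there, for every $T>0$, a solution of \eqref{wave} which is positive on $[0,T]\times(0,l)^2$, or is this impossible for large $T$?}
\end{quote}
If $\omega$ contains a strip joining two opposite sides, integration against the first mode along the strip reduces the question to one dimension. The quarter $(0,l)^2$ contains no such strip. Related oscillation and orthogonality questions for almost periodic functions are studied in \cite{Delage,H26a,H26b}. We are not aware of an earlier answer to the problem.

In this paper, we prove that \emph{every nonempty open subset of a box $\Omega=\prod_{j=1}^d(0,l_j)$ has an oscillation time} (Theorem \ref{osc} and Example \ref{box}). In particular the second alternative holds in Haraux's problem.

The difficulty is that nothing is known about the size of $u$ outside $\omega$. Many rays never meet $\omega$, so the geometric control condition of \cite{BLR} fails, and $u$ may be arbitrarily large compared with its restriction to $(0,T)\times\omega$. The quantitative unique continuation estimates of \cite{LL} contain a remainder with a global norm of $u$, which a sign condition on $\omega$ does not control. We need an estimate with no remainder. Extend $u$ to a torus and write
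$$u(t,x)=\sum_{k\neq0}\big(a_k^+e^{i(k\cdot x+|k|t)}+a_k^-e^{i(k\cdot x-|k|t)}\big).$$
We will show that for every $\kappa>0$ there are $T$ and $C$ such that
\begin{equation}\label{intro-obs}
|a_k^\pm|\le Ce^{\kappa|k|}\,\|u\|_{L^1((0,T)\times\omega)}\qquad\text{for all }k
\end{equation}
(Theorem \ref{obs}). Inequalities of this kind belong to the theory of analytic control initiated by Lebeau \cite{Lebeau}. They were obtained by separation of variables for strips in a rectangle \cite{H91} and for rotation invariant regions of surfaces of revolution \cite{Allibert}. For an arbitrary open set, \eqref{intro-obs} appears to be new. Together with the oscillation theorem, it gives the controllability of analytic data from $\omega$ by nonnegative controls (Theorem \ref{control}). For sign constraints under geometric control, see \cite{PZ}.

Our argument resembles an idea used by Feng, Qu and Zhao \cite{FQZ} for stochastic differential equations with quasi-periodic coefficients. They trade a shift of time for a translation on a torus. Time averages then become averages over the torus, and a solution is determined by pulling it back to earlier times and using a contraction. Equation \eqref{wave} has the same structure at high frequency. If $k_0$ is large and has direction $\theta$, then
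\begin{equation}\label{lift}
e^{-i(k_0\cdot x+|k_0|t)}\sum_j b_je^{i((k_0+j)\cdot x+|k_0+j|t)}\approx f(x+t\theta),\qquad f(x)=\sum_jb_je^{ij\cdot x}.
\end{equation}
Thus the envelope is a quasi-periodic function of $t$, and $f$ is its lift to the torus.

We use \eqref{lift} twice. In Section \ref{s2}, we apply it to the family $u(t,x-iy)$, where $y$ is regarded as a parameter. The line $\R\theta$ is dense in a subtorus, and a suitable choice of $y$ takes care of the transverse directions. This gives \eqref{intro-obs} for band-limited waves, with $|k|$ replaced by the bandwidth. In Section \ref{s3}, we remove the band limitation. Cutting off a wave packet to the observed region always creates an error at all frequencies. We choose the region in the shape of a spindle, so that the harmful part of the error sits at its two tips. A linear flow on a torus returns close to its starting point within a time independent of its direction. Hence the error can be pulled back from the tips into the spindle, and the resulting inequality is a contraction. In Section \ref{s4}, we combine the estimate with positivity.

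Some of the tools have well-known ancestors. Gaussian wave packets and contour shifts are standard in analytic microlocal analysis, and our treatment of the transverse directions is an elementary relative of the involutivity of analytic wave front sets \cite{Sj}. Directions are sorted by rational subspaces as in \cite{AM}. The deformation of timelike curves with fixed end points recalls the timelike tube theorem \cite{Borchers}. No result of these papers is needed below.

\section{Band-limited waves and their quasi-periodic lift}\label{s2}
\subsection{Waves on a flat torus}
Let $d\ge1$, let $\Gamma\subset\R^d$ be a lattice of full rank and let $\T=\R^d/\Gamma$, with its normalised Lebesgue measure. Set
$$\Gamma^*=\{k\in\R^d: k\cdot m\in2\pi\mathbb Z\text{ for all }m\in\Gamma\},\qquad \Lambda=\Gamma^*\setminus\{0\}.$$
We identify functions on $\T$ with periodic functions on $\R^d$, and write $B_r$ for the open ball of radius $r$ centred at $0$.

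\begin{definition}
A wave is a distribution $u=u^++u^-$ on $\R\times\T$ of the form
$$u^\pm(t,x)=\sum_{k\in\Lambda}a_k^\pm e^{i(k\cdot x\pm|k|t)},$$
with complex coefficients of at most polynomial growth. It has bandwidth $\lambda$ if $a_k^\pm=0$ for $|k|>\lambda$, and it is band-limited if it has some finite bandwidth.
\end{definition}

So the waves are the solutions of $u_{tt}=\Delta u$ with zero spatial mean. Translates of a wave and its convolutions with test functions are waves. The reflection $t\mapsto-t$ exchanges the roles of $u^+$ and $u^-$. For $(t,x)\in\C\times\C^d$ we have
\begin{equation}\label{tube}
|e^{i(k\cdot x+|k|t)}|\le e^{-|k|(\Im t-|\Im x|)} .
\end{equation}

A subspace of $\R^d$ is called rational if it is spanned by elements of $\Gamma$. There are countably many such subspaces, and we count $\{0\}$ among them. Kronecker's theorem says that $\R\xi+\Gamma$ is dense in $V+\Gamma$, where $V$ is the smallest rational subspace containing $\xi$.

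\subsection{Observability of band-limited waves}
\begin{theorem}\label{band}
For all $\delta,\kappa>0$ there exist $T_1$ and $\lambda_1$ such that every wave of bandwidth $\lambda\ge\lambda_1$ satisfies
$$\max_{k,\pm}|a_k^\pm|\le e^{\kappa\lambda}\sup_{|t|\le T_1,\ |x|\le\delta}|u(t,x)|.$$
\end{theorem}

The proof needs two lemmas. The first is the classical two-constants theorem \cite[Theorem 4.3.7]{Ransford}, in which $\varpi$ is the harmonic measure of $I$ in $D\setminus I$.

\begin{lemma}\label{two}
Let $D\subset\C$ be an open disc or rectangle and let $I\subset D$ be a closed segment of positive length. There is a continuous function $\varpi:D\to(0,1]$, equal to $1$ on $I$, with the following property. If $f$ is holomorphic on $D$, $|f|\le b$ on $D$ and $|f|\le a\le b$ on $I$, then $|f(w)|\le a^{\varpi(w)}b^{1-\varpi(w)}$ for all $w\in D$.
\end{lemma}

The second is the precise form of \eqref{lift}.

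\begin{lemma}\label{liftlemma}
Let $\theta$ be a unit vector and let $O\subset\T$ be an open set which meets every line $x+\R\theta$. Let $k_n\in\Lambda$ satisfy $|k_n|\to\infty$ and $k_n/|k_n|\to\theta$. Let $v_n$ be band-limited waves whose coefficients have modulus at most $1$, with $a^+_{k_n}(v_n)=1$. Then for some $T<\infty$,
$$\liminf_{n\to\infty}\ \sup_{|t|\le T,\ x\in O}|v_n(t,x)|>0 .$$
\end{lemma}

\begin{proof}
By compactness of $\T$ there is a nonnegative $\chi_0\in C_c^\infty(\R\times O)$ such that $q(x)=\int\chi_0(t,x-t\theta)\,dt>0$ for all $x$. Put $\chi(t,x)=\chi_0(t,x)/q(x+t\theta)$. Then $\int\chi(t,x-t\theta)\,dt=1$ for all $x$. Therefore
$$\hat\chi(\tau,j):=\int_\R\int_\T\chi(t,x)e^{i(\tau t+j\cdot x)}dx\,dt,\qquad j\in\Gamma^*,$$
satisfies $\hat\chi(0,0)=1$ and $\hat\chi(j\cdot\theta,j)=0$ for $j\ne0$. Moreover $\sup_\tau|\hat\chi(\tau,j)|$ is summable in $j$, and $\hat\chi(\tau,j)\to0$ as $|\tau|\to\infty$. We have
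$$\iint\chi\, v_n\,e^{-i(k_n\cdot x+|k_n|t)}dx\,dt=\sum_\pm\sum_ja^\pm_{k_n+j}(v_n)\,\hat\chi\big(\pm|k_n+j|-|k_n|,j\big).$$
For fixed $j$, $|k_n+j|-|k_n|\to j\cdot\theta$ and $-|k_n+j|-|k_n|\to-\infty$. By dominated convergence the right side tends to $1$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{band}]
We may take $\delta<1$. If the theorem fails, there are waves $u_n$ of bandwidth $\lambda_n\ge n$, with coefficients $a^\pm_{n,k}$, such that
$$\max_{k,\pm}|a_{n,k}^\pm|=1,\qquad |u_n(t,x)|\le e^{-\kappa\lambda_n}\quad\text{for }|t|\le n,\ |x|\le\delta .$$
In this proof $t,x,y$ are real and $|t|\le n$.

Step 1: The parameter $y$. Define
$$H_n(y)=\frac1{\lambda_n}\max_{k,\pm}\big(\log|a^\pm_{n,k}|+k\cdot y\big),\qquad y\in\R^d .$$
These functions are $1$-Lipschitz and vanish at $0$. After passing to a subsequence, they converge locally uniformly to a function $H$. The wave $u_n(t,x-iy)$ has coefficients $a^\pm_{n,k}e^{k\cdot y}$, so
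\begin{equation}\label{global}
|u_n(t,x-iy)|\le C\lambda_n^de^{\lambda_nH_n(y)} .
\end{equation}
Let $|x|\le\delta/2$ and let $e$ be a unit vector. For large $n$, the function $w\mapsto u_n(t,x+we)$ is bounded by $e^{2\lambda_n}$ on the unit disc and by $e^{-\kappa\lambda_n}$ on $[-\delta/2,\delta/2]$. By Lemma \ref{two} there is $\gamma\in(0,\kappa/4]$, independent of $n,t,x,e$, such that it is bounded by $e^{-\kappa\lambda_n/2}$ for $|w|\le\gamma$. Since $H_n(y)\ge-|y|$, we get
\begin{equation}\label{local}
|u_n(t,x-iy)|\le e^{\lambda_n(H_n(y)-\kappa/4)}\qquad\text{for }|x|\le\delta/2,\ |y|\le\gamma .
\end{equation}

Step 2: Choice of $y$. For $y\in B_\gamma$, let $k_n(y)$ attain the maximum defining $H_n(y)$, and let $\xi(y)$ be a limit point of $k_n(y)/\lambda_n$. Then
\begin{equation}\label{subgr}
H(y')\ge H(y)+\xi(y)\cdot(y'-y)\qquad\text{for all }y'\in\R^d .
\end{equation}
Let $V(y)$ be the smallest rational subspace containing $\xi(y)$. By Baire's theorem there are a rational subspace $V$ and an open ball $U\subset B_\gamma$ such that $\{y\in U:V(y)=V\}$ is dense in $U$. By \eqref{subgr} and continuity, $H(y+v)\ge H(y)$ for all $y\in U$ and $v\in V^\perp$. Exchanging the two points gives
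\begin{equation}\label{flat}
H(y+v)=H(y)\qquad\text{if }v\in V^\perp\text{ and }y,y+v\in U .
\end{equation}
Fix $y\in U$ with $V(y)=V$, and write $k_n=k_n(y)$, $\xi=\xi(y)$. After passing to a subsequence and possibly reflecting time, we may assume that $k_n/\lambda_n\to\xi$ and $|a^+_{n,k_n}|e^{k_n\cdot y}=e^{\lambda_nH_n(y)}$. The waves
$$v_n(t,x)=\frac{u_n(t,x-iy)}{a^+_{n,k_n}e^{k_n\cdot y}}$$
then have coefficients of modulus at most $1$, and $a^+_{k_n}(v_n)=1$.

Step 3: The directions in $V^\perp$. Choose $\rho\ge1$ with $B_\rho+\Gamma=\R^d$, and $r>0$ with $y+B_r\subset U$. Let $|x|\le\delta/4$ and let $e\in V^\perp$ be a unit vector. By \eqref{global} and \eqref{flat}, the function $w\mapsto v_n(t,x+we)$ is bounded by $e^{o(\lambda_n)}$ on the rectangle $|\Re w|<\rho+1$, $|\Im w|<r$, uniformly in $t,x,e$. By \eqref{local}, it is bounded by $e^{-\kappa\lambda_n/4}$ on $[-\delta/4,\delta/4]$. Lemma \ref{two} gives $c>0$ such that, for large $n$,
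\begin{equation}\label{smallO}
|v_n(t,x)|\le e^{-c\lambda_n}\qquad\text{for }x\in O:=B_{\delta/4}+(V^\perp\cap B_\rho)+\Gamma .
\end{equation}
If $V^\perp=\{0\}$, this follows directly from \eqref{local}.

Step 4: The directions in $V$. Suppose $\xi=0$. Then $V=\{0\}$ and $O=\R^d$. Taking the Fourier coefficient of index $k_n$ at $t=0$ and at $t=\pi/(2|k_n|)$, we find $|a^+_{k_n}(v_n)|\le e^{-c\lambda_n}$, a contradiction.

Suppose $\xi\ne0$, and put $\theta=\xi/|\xi|$. By the choice of $\rho$ we have $\R^d=V+(V^\perp\cap B_\rho)+\Gamma$. By Kronecker's theorem, every line $x+\R\theta$ meets $O$. So \eqref{smallO} contradicts Lemma \ref{liftlemma}.
\end{proof}

\section{Pull-back of wave packets and observability}\label{s3}
\subsection{An estimate without remainder}
Fix $0<\ep\le1/200$ and $M=4d+2$. Given $\kappa>0$ and $T\ge3$, we attach three seminorms to a smooth wave $u$:
\begin{align*}
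N(u)&=\max_{|\alpha|\le M}\ \sup_{|t|\le T,\ |x|\le\ep}|\partial_{t,x}^\alpha u(t,x)|,\\
A(u)&=\sup_{k,\pm}e^{-\kappa|k|}|a_k^\pm|,\qquad
E(u)=\max_\pm\ \sup_{z\in Z^\pm}|u^\pm(z)|,
\end{align*}
where
$$Z^\pm=\big\{(t,x)\in\C\times\C^d:\ |\Re t|\le T+3,\ \ |\Re x|\le\ep/32,\ \ 2|\Im x|\le\pm\Im t\le1\big\}.$$
By \eqref{tube}, $E(u)$ is finite. Note that $Z^\pm$ reaches beyond the observed time interval.

In this section, $c,c_1,c_2$ denote positive constants depending only on $\Gamma$ and $\ep$. Constants denoted by $C$ may also depend on $\kappa$ and $T$. None of them depends on $u$.

\begin{theorem}\label{main}
There is $\kappa_0=\kappa_0(\Gamma,\ep)>0$ with the following property. For every $\kappa\in(0,\kappa_0]$ there exist $T$ and $C$ such that every smooth wave satisfies
$$A(u)+E(u)\le CN(u).$$
\end{theorem}

The partial sums of a smooth wave converge to it in all three seminorms. So we assume until the end of the proof that $u$ is band-limited, and we write $N,A,E$ for $N(u),A(u),E(u)$. In particular $u^\pm$ are entire functions.

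We prepare the proof with two lemmas. For $z_0,\zeta_0\in\R^{1+d}$ and $\mu\ge1$, define the wave packet coefficient
$$P_\mu(z_0,\zeta_0)=\sum_{k,\pm}a_k^\pm\, e^{i\zeta\cdot z_0}\,e^{-|\zeta-\zeta_0|^2/(4\mu)},\qquad\text{where }\zeta=(\pm|k|,k).$$
Put $\sigma=10^{-4}\ep^2$ and $c_1=10^{-2}\ep^2$.

\begin{lemma}\label{spindle}
Assume $\kappa\le\sigma/4$. Let $z_0=(t_0,x_0)$ with $|t_0|\le T-2$ and $|x_0|\le\ep/4$. Let $\mu\ge1$ and $|\zeta_0|\le2\mu$. Then
$$|P_\mu(z_0,\zeta_0)|\le C\Big(1+\frac{|\zeta_0|}{\sqrt\mu}\Big)^{-M}N+Ce^{-c_1\mu}(A+E).$$
\end{lemma}

\begin{proof}
We have $P_\mu(z_0,\zeta_0)=\int_{\R^{1+d}}Fu\,dz$, where
$$F(z)=(\mu/\pi)^{(d+1)/2}\exp\big(-\mu(z-z_0)^2-i\zeta_0\cdot(z-z_0)\big)$$
and $z^2=\sum z_j^2$. Consider the spindle
$$K=\{(t,x):|t|\le T,\ |x|\le R(t)\},\qquad R(t)=\ep\Big(1-\frac{\cosh t}{\cosh T}\Big).$$
Since $R(t)\ge3\ep/5$ for $|t|\le T-1$, the set $K$ contains the ball of radius $\ep/4$ centred at $z_0$.

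Let $\chi$ be a smooth cutoff supported in this ball and equal to $1$ on the concentric ball of radius $\ep/8$. Then $|\int\chi Fu|\le CN$. If $|\zeta_0|\ge\sqrt\mu$, then $M$ integrations by parts in the direction $\zeta_0$ give $|\int\chi Fu|\le C(\sqrt\mu/|\zeta_0|)^MN$. Also $|\int_K(1-\chi)Fu|\le Ce^{-c\mu}N$. As $|\zeta_0|\le2\mu$, the integral over $K$ is bounded by the first term in the statement.

It remains to bound $\int_{K^c}Fu^+$, since $u^-$ is treated by reflecting time. Use polar coordinates $x=r\vartheta$, fix $\vartheta\in S^{d-1}$, and set
$$\Phi(t,r)=F(t,r\vartheta)\,u^+(t,r\vartheta)\,r^{d-1},$$
$$I_0(t)=\int_0^\infty\Phi(t,\rho)\,d\rho,\qquad I_1(t)=\int_0^\infty\Phi(t,R(t)+\rho)\,d\rho .$$
The functions $I_0,I_1$ are entire. By Cauchy's theorem in $r$,
$$I_0(t)-I_1(t)=\int_0^{R(t)}\Phi(t,r)\,dr,$$
where the integral is along a segment. The contribution of $\vartheta$ to $\int_{K^c}Fu^+$ is $\int_{|t|>T}I_0\,dt+\int_{-T}^TI_1\,dt$. Moving the contours up to $\Im t=\sigma$, we see that it equals
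\begin{equation}\label{contour}
\begin{split}
&\int_{|t|>T}I_0(t+i\sigma)\,dt+\int_{-T}^TI_1(t+i\sigma)\,dt\\
&\qquad+\Big(\int_T^{T+i\sigma}-\int_{-T}^{-T+i\sigma}\Big)\int_0^{R(t)}\Phi(t,r)\,dr\,dt .
\end{split}
\end{equation}
For $|\Re t|\le T$ we have $|R'(t)|\le\ep$, and hence
\begin{equation}\label{timelike}
|R(t)-R(\Re t)|\le\ep|\Im t| .
\end{equation}

In the first line of \eqref{contour}, $u^+$ is evaluated at points with $\Im t=\sigma$ and $|\Im x|\le\sigma/2$. There, by \eqref{tube},
$$|u^+|\le A\sum_ke^{(\kappa-\sigma/2)|k|}\le CA .$$
In the second line $t=\pm T+is$ with $0\le s\le\sigma$. As $R(\pm T)=0$, \eqref{timelike} gives $|r|\le\ep s$. These points belong to $Z^+$, so $|u^+|\le E$.

Finally, every point $z$ occurring in \eqref{contour} satisfies $|\Im z|\le2\sigma$, and $\Re z$ is within distance $\sigma$ of $K^c$. Thus $D:=|\Re z-z_0|\ge\ep/5$. Since $4\sigma^2+4\sigma\le\ep^2/100$,
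$$|F(z)|\le C\mu^{(d+1)/2}e^{-\mu D^2+4\mu\sigma^2+4\mu\sigma}\le C\mu^{(d+1)/2}e^{-3\mu D^2/4}\le Ce^{-c_1\mu}e^{-D^2/4}.$$
So \eqref{contour} is bounded by $Ce^{-c_1\mu}(A+E)$, uniformly in $\vartheta$.
\end{proof}

The next lemma is the pull-back step. It is essential that its threshold $\kappa_0$ does not depend on $T$.

\begin{lemma}\label{pullback}
There exist $S\ge5$ and $\kappa_0\in(0,\sigma/4]$, depending only on $\Gamma$ and $\ep$, such that $E\le C(N+A)$ whenever $\kappa\le\kappa_0$ and $T\ge S+2$.
\end{lemma}

\begin{proof}
Apply the pigeonhole principle to the points $5j\theta\in\T$, $j=0,1,2,\dots$. It gives $S$ such that for every unit vector $\theta$ there is $s\in[5,S]$ with $\operatorname{dist}(s\theta,\Gamma)\le\ep/32$. The same inequality then holds for $-s$. By symmetry it suffices to bound $u^+(t,x)$ for $(t,x)\in Z^+$. Below, $r\in(0,1/10)$ is a small number which will be fixed in Step 3 in terms of $S$, $\ep$ and $d$.

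Step 1: Decomposition. For $k\ne0$, the function
$$q_\xi(k)=\Big(\frac2{\pi|k|}\Big)^{d/2}e^{-2|k-\xi|^2/|k|}$$
has integral $1$ with respect to $\xi\in\R^d$. Hence
\begin{equation}\label{decomp}
u^+(t,x)=\int_{\R^d}J(\xi)\,d\xi,\qquad J(\xi)=\sum_ka_k^+q_\xi(k)e^{i(k\cdot x+|k|t)} .
\end{equation}
Write $\lambda=|\xi|$. If $|k-\xi|\ge r\lambda/2$, then $|k|+\lambda\le5|k-\xi|/r$, so
$$|k-\xi|^2/|k|\ge r^2(|k|+\lambda)/25 .$$
Assume $\kappa\le r^2/25$. By \eqref{tube}, the terms of $J(\xi)$ with $|k-\xi|\ge r\lambda/2$ then have absolute sum at most $CAe^{-c\lambda}$. In particular, for every $\lambda_0$,
\begin{equation}\label{low}
|J(\xi)|\le C_{\lambda_0}A\qquad\text{for }|\xi|\le\lambda_0 .
\end{equation}
From now on let $\lambda\ge1$. Fix $\chi_0\in C_c^\infty(B_1)$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $B_{1/2}$, and put $\chi(k)=\chi_0((k-\xi)/(r\lambda))$. Let $J_0(\xi)$ be the sum $J(\xi)$ with the extra factor $\chi(k)$. We have shown that
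\begin{equation}\label{JJ0}
|J(\xi)-J_0(\xi)|\le CAe^{-c\lambda}.
\end{equation}

Step 2: Pull-back to a return time. Put $\theta=\xi/\lambda$. Choose $s$ and $m\in\Gamma$ such that
$$5\le|s|\le S,\qquad s\Re t\ge0,\qquad|s\theta+m|\le\ep/32 .$$
Then $t_0=\Re t-s$ satisfies $|t_0|\le T-2$. Since $e^{ik\cdot m}=1$ for $k\in\Lambda$, we have
$$e^{i(k\cdot x+|k|t)}=e^{i|k|t_0}e^{i\phi(k)},\qquad\phi(k)=(t-t_0)|k|+(x+m)\cdot k .$$
Define
$$\Theta(k)=\exp\Big(-\frac{(|k|-\lambda)^2+|k-\xi|^2}{4\lambda}\Big),\qquad b(k)=\frac{q_\xi(k)e^{i\phi(k)}}{\Theta(k)},$$
and, for $x'\in\R^d$,
$$Q(x')=\sum_{k\in\Lambda}a_k^+\Theta(k)e^{i(k\cdot x'+|k|t_0)},\qquad w(x')=\frac1{(2\pi)^d}\int_{\R^d}\chi(k)b(k)e^{-ik\cdot x'}dk .$$
Fourier inversion gives
\begin{equation}\label{conv}
J_0(\xi)=\int_{\R^d}w(x')Q(x')\,dx' .
\end{equation}

The function $Q(x')$ is the part of $P_\lambda((t_0,x'),(\lambda,\xi))$ which comes from $u^+$. The part which comes from $u^-$ is at most
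$$A\sum_ke^{\kappa|k|-(|k|+\lambda)/4}\le CAe^{-\lambda/4}.$$
So Lemma \ref{spindle} yields
\begin{equation}\label{Qin}
|Q(x')|\le C\lambda^{-M/2}N+Ce^{-c_1\lambda}(A+E)\qquad\text{for }|x'|\le\ep/4 .
\end{equation}
For all $x'$ we have the cruder bound
\begin{equation}\label{Qout}
|Q(x')|\le Ae^{\kappa\lambda}\sum_ke^{\kappa|k-\xi|-|k-\xi|^2/(4\lambda)}\le CA\lambda^{d/2}e^{2\kappa\lambda}.
\end{equation}

Step 3: The kernel $w$. We claim that
\begin{equation}\label{kernel}
\sup|w|\le C\lambda^d,\qquad\int_{|x'|\ge\ep/4}|w(x')|\,dx'\le C\lambda^de^{-c_2\lambda}.
\end{equation}
Extend $b$ holomorphically to the points $k=\xi+v$ with $v=\alpha+i\eta$ and $|v|\le2r\lambda$. To do so, replace $|k|$ by $\langle k\rangle=(k^2)^{1/2}$ and $|k-\xi|^2$ by $v^2$. On this ball, with implied constants depending only on $d$,
$$\langle k\rangle=\lambda+\theta\cdot v+O(|v|^2/\lambda),\qquad\Im\langle k\rangle=\theta\cdot\eta+O(r|\eta|).$$
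We have
$$\Im\phi(k)=\big[s\Im\langle k\rangle+(\Re x+m)\cdot\eta\big]+\big[\Im t\,\Re\langle k\rangle+\Im x\cdot\Re k\big].$$
The second bracket is nonnegative for small $r$, because $\Im t\ge2|\Im x|$. The first is at least $-(\ep/16+O(Sr))|\eta|$, because $|s\theta+m+\Re x|\le\ep/16$. Next, the real part of the exponent of $q_\xi/\Theta$ is
$$\Re\Big(-\frac{2v^2}{\langle k\rangle}+\frac{(\langle k\rangle-\lambda)^2+v^2}{4\lambda}\Big)\le\frac{2|\eta|^2-\frac32|\alpha|^2+O(r|v|^2)}\lambda .$$
We now fix $r$ so small that these bounds give
\begin{equation}\label{bbound}
|b(\xi+\alpha+i\eta)|\le C\exp\Big(\frac\ep8|\eta|+\frac{3|\eta|^2-|\alpha|^2}\lambda\Big).
\end{equation}
This proves the first inequality in \eqref{kernel}. By Cauchy's estimates on balls of radius $r$, the derivatives of $\chi b$ of order at most $2d+2$ are bounded by $C$ on $\R^d$. Hence
\begin{equation}\label{polydecay}
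|w(x')|\le C\lambda^d|x'|^{-2d-2}.
\end{equation}

Let $|x'|\ge\ep/4$ and $\beta=\min(r,\ep/48)$. In the integral defining $w$, shift the contour in the direction of $x'$ by
$$k=\xi+\alpha\ \longmapsto\ \xi+\alpha+i\eta,\qquad\eta=-\beta\lambda\,\chi_0\Big(\frac{2\alpha}{r\lambda}\Big)\frac{x'}{|x'|}.$$
The contour moves only where $\chi=1$, so Cauchy's theorem in one variable applies, and the Jacobian is bounded. By \eqref{bbound} the new integrand is at most $C\exp(-\ep|\eta|/16-|\alpha|^2/\lambda)$. At each point, either $|\eta|=\beta\lambda$ or $|\alpha|\ge r\lambda/4$. So $|w(x')|\le C\lambda^de^{-2c_2\lambda}$ for some $c_2=c_2(\Gamma,\ep)>0$. The geometric mean of this bound and \eqref{polydecay} proves the claim.

Step 4: Conclusion. Set $\kappa_0=\min(\sigma/4,\,r^2/25,\,c_2/4)$. Recall that $M=4d+2$. Combining \eqref{JJ0}--\eqref{kernel}, we obtain
$$|J(\xi)|\le C\big(\lambda^{-d-1}N+\lambda^de^{-c_1\lambda}E+e^{-c\lambda}A\big),\qquad\lambda\ge1 .$$
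We use this for $|\xi|\ge\lambda_0$ and \eqref{low} for $|\xi|\le\lambda_0$. Then \eqref{decomp} gives
$$E\le CN+C_{\lambda_0}A+CE\int_{|\xi|\ge\lambda_0}|\xi|^de^{-c_1|\xi|}d\xi .$$
For large $\lambda_0$ the last term is at most $E/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $S$ and $\kappa_0$ from Lemma \ref{pullback}, and let $\kappa\le\kappa_0$. Take $T_1$ and $\lambda_1\ge1$ from Theorem \ref{band}, applied with $\ep/4$ and $\kappa^2/2$ in place of $\delta$ and $\kappa$. Set $T=\max(S,T_1)+2$.

For $\mu\ge\lambda_1$, the function $z\mapsto P_\mu(z,0)$ is the wave with coefficients $a_k^\pm e^{-|k|^2/(2\mu)}$. Its part with $|k|>\mu$ is bounded by
$$2A\sum_{|k|>\mu}e^{(\kappa-1/2)|k|}\le CAe^{-\mu/4}.$$
By Lemma \ref{spindle}, its part with $|k|\le\mu$ is therefore bounded by $CN+Ce^{-c_1\mu}(A+E)$ for $|t|\le T_1$ and $|x|\le\ep/4$. Theorem \ref{band} gives
$$|a_k^\pm|\le C\exp\Big(\frac{|k|^2}{2\mu}+\frac{\kappa^2\mu}2\Big)\big(N+e^{-c_1\mu}(A+E)\big)\qquad\text{for }|k|\le\mu .$$
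Let $\mu_0\ge\lambda_1$. For each $k$ choose $\mu=\max(\mu_0,|k|/\kappa)$. Then the first exponential is at most $\exp(\kappa|k|+\kappa^2\mu_0/2)$. Since $\kappa^2\le c_1$, we get
$$A\le Ce^{c_1\mu_0/2}N+Ce^{-c_1\mu_0/2}(A+E),$$
with $C$ independent of $\mu_0$. By Lemma \ref{pullback}, $A+E\le C(N+A)$. Taking $\mu_0$ large, we conclude that $A\le CN$, and then $E\le CN$.
\end{proof}

\subsection{Observability of Fourier coefficients and of the resolvent}
We now draw two consequences of Theorem \ref{main}.

\begin{theorem}\label{obs}
Let $\omega\subset\T$ be open and nonempty, and let $\kappa>0$. There exist $T$ and $C$ such that every smooth wave satisfies
$$|a_k^\pm|\le Ce^{\kappa|k|}\,\|u\|_{L^1((t_0,t_0+T)\times\omega)}\qquad\text{for all }k\in\Lambda,\ t_0\in\R .$$
\end{theorem}

\begin{proof}
Translations do not change $|a_k^\pm|$, so we may assume $B_{2\ep}\subset\omega$ and choose $t_0$ freely. Apply Theorem \ref{main} with the parameter $\min(\kappa/2,\kappa_0)$, and call the resulting time $T'$.

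Fix an even nonnegative $\varphi\in C_c^\infty(\R^{1+d})$ with integral $1$, supported in the unit ball. Given $k$, put $\rho=\min(\ep,1/(2|k|))$ and $\varphi_k(z)=\rho^{-d-1}\varphi(z/\rho)$. Convolution with $\varphi_k$ multiplies $a_k^\pm$ by a number which is at least $\cos(1/\sqrt2)>1/2$. Moreover
$$N(u*\varphi_k)\le C(1+|k|)^{M+d+1}\|u\|_{L^1((-T'-1,T'+1)\times\omega)} .$$
The theorem follows with $T=2T'+2$.
\end{proof}

\begin{proposition}\label{resolvent}
Let $T$ be given by Theorem \ref{main} for $\kappa=\kappa_0$. There is $C$ such that, for every smooth wave $v$ and every $\nu\in\R$,
\begin{align}
\sup_{|t|\le T+3}|v(t,0)|&\le CN(v),\label{ext}\\
\sup_{|t|\le T+3}|v(t,0)|&\le CN(\partial_tv-\nu v).\label{res}
\end{align}
\end{proposition}

\begin{proof}
The points $(t,0)$ with $|t|\le T+3$ lie in $Z^+\cap Z^-$, which gives \eqref{ext}. Let $f=\partial_tv-\nu v$. Differentiating $e^{-i\nu s}v^+(t+is,0)$ with respect to $s$, we find
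$$v^+(t,0)=-i\int_0^\infty e^{-i\nu s}f^+(t+is,0)\,ds .$$
For $s\le1$ the integrand is bounded by $E(f)$. For $s\ge1$ it is bounded by $A(f)\sum_ke^{(\kappa-s)|k|}$, which is integrable over $[1,\infty)$. The same argument applies to $v^-$. Now \eqref{res} follows from Theorem \ref{main}, with $C$ independent of $\nu$.
\end{proof}

\section{Oscillation time and positive orthogonal function}\label{s4}
\subsection{Existence of an oscillation time}
\begin{theorem}\label{osc}
Let $\omega\subset\T$ be open and nonempty. There is $T_\omega<\infty$ such that a real wave which is nonnegative on $(t_0,t_0+T_\omega)\times\omega$, for some $t_0$, vanishes identically.
\end{theorem}

We need two more lemmas. The first is a Harnack type inequality. It will restore the spatial radius which is lost in Proposition \ref{resolvent}.

\begin{lemma}\label{harnack}
Let $0<\ep\le1/200$. Let $u$ be a smooth solution of $u_{tt}=\Delta u$ which is nonnegative for $|t|\le1/4$, $|x|\le3\ep$. Then
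$$\int_{-1/8}^{1/8}\int_{B_{2\ep}}u\,dx\,dt\le C(d,\ep)\int_{-1/4}^{1/4}\int_{B_{\ep/2}}u\,dx\,dt .$$
\end{lemma}

\begin{proof}
Put $\rho=3\ep$, $p=1-16t^2-|x|^2/\rho^2$ and $j=36d+19$. Let $\Psi=(\Delta-\partial_t^2)p_+^j$, so that $\iint\Psi u=0$. Where $p>0$,
$$\Psi=jp^{j-2}\Big[(j-1)\Big(\frac{4|x|^2}{\rho^4}-1024t^2\Big)+p\Big(32-\frac{2d}{\rho^2}\Big)\Big].$$
If in addition $|x|\ge\ep/2$, then
$$\frac{4|x|^2}{\rho^4}-1024t^2\ge\frac1{9\rho^2}-64\ge\frac1{18\rho^2},$$
so the square bracket is at least $\rho^{-2}$. Also $p\ge1/4$ for $|t|\le1/8$, $|x|\le2\ep$. Thus $\Psi\ge0$ for $|x|\ge\ep/2$, and $\Psi$ is bounded below by a positive constant for $|t|\le1/8$, $\ep/2\le|x|\le2\ep$. Since $\Psi$ is bounded, the lemma follows.
\end{proof}

\begin{lemma}\label{scalar}
For every $C_0\ge1$ there is $L_0$ with the following property. Let $G\ge0$ be continuous on $[-L_0,L_0]$. Assume that $G(t')\le C_0G(t)$ whenever $|t-t'|\le2$, and that
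\begin{equation}\label{poincare}
\int\psi\,G\,ds\le C_0\int|\psi'+\nu\psi|\,G\,ds\qquad\text{for all }\nu\in\R,\ \psi\in C_c^\infty(-L_0,L_0).
\end{equation}
Then $G(0)=0$.
\end{lemma}

\begin{proof}
Otherwise there are such functions $G_n$ on $[-n,n]$ with $G_n(0)=1$. They satisfy $C_0^{-1-|t|}\le G_n(t)\le C_0^{1+|t|}$. A subsequence converges weakly-$*$ on every bounded interval to a function $G$ on $\R$ with the same bounds. The limit satisfies \eqref{poincare} for all $\psi\in C_c^\infty(\R)$, and hence for Gaussian $\psi$.

For $L>0$, set
$$\psi_t(s)=e^{-(s-t)^2/(2L)},\qquad Z(t)=\int\psi_t(s)G(s)\,ds .$$
Let $m(t)$ and $V(t)$ be the mean and the variance of the probability measure $Z(t)^{-1}\psi_tG\,ds$. Then
$$(\log Z)''=V/L^2-1/L .$$
As $\log Z$ grows at most linearly, there is $t$ with $(\log Z)''(t)\le1/L$, that is, $V(t)\le2L$. Take $\psi=\psi_t$ and $\nu=(m(t)-t)/L$. Then $\psi'+\nu\psi=-(s-m(t))\psi/L$, and \eqref{poincare} gives
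$$1\le C_0\sqrt{V(t)}/L\le C_0\sqrt{2/L}.$$
This is false for $L>2C_0^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{osc}]
After a translation we may assume that $B_{4\ep}\subset\omega$, with $\ep\le1/200$. Let $T$ be as in Proposition \ref{resolvent}. We show that, for a suitable $L_0$, a smooth real wave $u$ vanishes if
\begin{equation}\label{pos}
u(t,x)\ge0\qquad\text{for }|t|\le L_0+T+2,\ |x|\le3\ep .
\end{equation}
The general case follows by applying this to mollifications of $u$, with $T_\omega=2(L_0+T+3)$.

Fix a smooth $\varphi\ge0$ supported in $\{|t|\le1/2,\ |x|\le\ep\}$, with $\varphi\ge1$ on $\{|t|\le1/4,\ |x|\le\ep/2\}$. Define
$$W=u*\varphi,\qquad W_t(s,x)=W(t+s,x),\qquad G(t)=\int_{-T-1}^{T+1}W(t+s,0)\,ds .$$
Let $|t|\le L_0$, so that $G(t)\ge0$. By Lemma \ref{harnack} and \eqref{pos}, for $|s|\le T+1$,
$$\int_{t+s-1/8}^{t+s+1/8}\int_{B_{2\ep}}u\le CW(t+s,0).$$
Integrating in $s$, we get
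\begin{equation}\label{mass}
N(W_t)\le C\int_{t-T-1/2}^{t+T+1/2}\int_{B_{2\ep}}u\le CG(t).
\end{equation}
Here and below the constants depend neither on $u$ nor on $L_0$.

Apply \eqref{ext} to $W_t$. It gives $|W(t+s,0)|\le CG(t)$ for $|s|\le T+3$. Hence $G(t')\le CG(t)$ for $|t'-t|\le2$.

Next let $\psi\in C_c^\infty(-L_0,L_0)$ and $\nu\in\R$. The smooth wave $v=\int\psi(s)W_s\,ds$ satisfies
$$\partial_tv-\nu v=-\int(\psi'+\nu\psi)(s)\,W_s\,ds,\qquad\int_{-T-1}^{T+1}v(t,0)\,dt=\int\psi\,G\,ds .$$
So \eqref{res} and \eqref{mass} give \eqref{poincare}.

Thus $G$ satisfies the assumptions of Lemma \ref{scalar}, with a constant $C_0$ independent of $u$ and $L_0$. Choose $L_0$ according to that lemma. Then $G(0)=0$. By \eqref{mass} and \eqref{pos}, $u$ vanishes on $[-T,T]\times B_{2\ep}$, so $N(u)=0$. Theorem \ref{main} gives $A(u)=0$, that is, $u\equiv0$.
\end{proof}

\begin{example}[Rectangular membranes]\label{box}
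Let $\Omega=\prod_{j=1}^d(0,l_j)$, and let $u$ be a real solution of \eqref{wave} with initial data in $L^2(\Omega)\times H^{-1}(\Omega)$. Its expansion in the eigenfunctions $\prod_j\sin(\pi n_jx_j/l_j)$, $n_j\ge1$, extends it to a wave for the lattice $\Gamma=\prod_j2l_j\mathbb Z$. Let $\omega\subset\Omega$ be open and nonempty, and apply Theorem \ref{osc} to $u$ and to $-u$. Unless $u\equiv0$, both sets
$$\{u>0\}\cap\big((t_0,t_0+T_\omega)\times\omega\big),\qquad\{u<0\}\cap\big((t_0,t_0+T_\omega)\times\omega\big)$$
have positive measure, for every $t_0$. Hence $T_\omega$ is an oscillation time of $\omega$.

For $\Omega=(0,2l)^2$ and $\omega=(0,l)^2$, no solution is positive on $[0,T]\times\omega$ once $T\ge T_\omega$. This answers Problem 2.1 of \cite{H15}. Using cosines, we obtain the same conclusion for Neumann solutions with zero spatial mean.
\end{example}

\begin{remark}
The zero mean condition on a torus cannot be dropped, since constants solve the equation. By \cite{HK}, the open set cannot in general be replaced by a point. Our proof does not give a numerical value of $T_\omega$, because Theorem \ref{band} is proved by compactness. It also uses the flat geometry in an essential way, through Lemmas \ref{liftlemma} and \ref{pullback}, and we make no claim about general domains.
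\end{remark}

\subsection{Existence of a positive orthogonal function and of nonnegative controls}
Let $\Omega$ be a box as in Example \ref{box}. Let $(e_j)$ be its orthonormal basis of Dirichlet eigenfunctions formed by products of sines, with $-\Delta e_j=\lambda_j^2e_j$ and $\lambda_j>0$.

\begin{theorem}\label{control}
Let $\omega\subset\Omega$ be open and nonempty, and let $\kappa>0$. There is $T<\infty$ with the following properties.
\begin{itemize}
\item[(i)] There is a nonzero $h\in C_c^\infty((0,T)\times\omega)$, $h\ge0$, such that $\iint hu\,dx\,dt=0$ for every solution $u$ of \eqref{wave}.
\item[(ii)] Let $y_0,y_1$ be real functions with
$$\sum_je^{\kappa\lambda_j}\big(|\langle y_0,e_j\rangle|+|\langle y_1,e_j\rangle|\big)<\infty .$$
Then there is a bounded $f\ge0$, supported in $(0,T)\times\omega$, such that the solution of
$$y_{tt}-\Delta y=f,\qquad y|_{\partial\Omega}=0,\qquad(y,y_t)(0)=(y_0,y_1)$$
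satisfies $y(T)=y_t(T)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Translate the coordinates so that $\overline{B_{4\rho}}\subset\omega$ for some $\rho>0$. Let $T_1$ be the time of Theorem \ref{osc} for $B_\rho$. Let $T_2$ be the time of Theorem \ref{obs} for $B_\rho$ and $\kappa/2$. Set $T=2T_1+T_2+2$.

(i) Let $K=[0,T_1]\times\overline{B_\rho}$. By Theorem \ref{osc}, the restrictions to $K$ of smooth real waves form a subspace of $C(K)$ which misses the open convex cone of strictly positive functions. The Hahn--Banach theorem gives a probability measure $\pi$ on $K$ which annihilates this subspace. Take
$$0\le\varphi\in C_c^\infty\big((0,T_1+T_2+2)\times B_{3\rho}\big),\qquad\varphi=1\ \text{ on }[1,T_1+T_2+1]\times B_{2\rho}.$$
Then $h=\pi*\varphi$ is smooth, nonnegative and compactly supported in $(0,T)\times B_{4\rho}$. It annihilates all waves, because their convolutions with test functions are smooth waves. Moreover
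$$h=1\quad\text{on }K':=(T_1+1,T_1+T_2+1)\times B_\rho .$$

(ii) Consider the real solutions $u=\sum_j(\alpha_j\cos\lambda_jt+\beta_j\sin\lambda_jt)e_j$ with finitely many terms. By Theorem \ref{obs},
$$|\alpha_j|+|\beta_j|\le Ce^{\kappa\lambda_j/2}\|u\|_{L^1(K')} .$$
Hence the linear form $\ell(u)=\langle y_0,u_t(0)\rangle-\langle y_1,u(0)\rangle$ satisfies $|\ell(u)|\le C\|u\|_{L^1(K')}$. By the Hahn--Banach theorem there is $f_1\in L^\infty(K')$ with $\ell(u)=\iint f_1u$ for all such $u$. Extend $f_1$ by zero and put
$$f=f_1+\|f_1\|_\infty h .$$
Then $f\ge0$, and $\iint fu=\ell(u)$ by (i). Multiplying the equation for $y$ by $u$ and integrating by parts, we obtain
$$\langle y_t(T),u(T)\rangle-\langle y(T),u_t(T)\rangle=\iint fu-\ell(u)=0 .$$
Since $(u(T),u_t(T))$ is an arbitrary pair of finite combinations of eigenfunctions, $y(T)=y_t(T)=0$.
\end{proof}

\end{document}
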